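\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Bn}{{\bf B}_n}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[Operator models beyond the c.n.c. case]
{Operator model theory on noncommutative varieties beyond the
completely non-coisometric case}
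\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu associated a noncommutative domain $\BB_f$ with each $n$-tuple
$f$ of power series having the model property. He proved that the
constrained characteristic function yields a model and a complete
unitary invariant for the completely non-coisometric (c.n.c.) part of
any noncommutative variety in $\BB_f$.

We remove the c.n.c. hypothesis. Every element of the variety is modeled
and classified by its constrained characteristic function $\Theta$
together with a coisometric extension, subject to the same constraints,
of an $n$-tuple determined by $\Theta$. The c.n.c. elements are those
for which the extension is trivial.

When $f$ maps $\BB_f$ onto the closed unit ball, we determine which
multi-analytic operators are, up to weak coincidence, constrained
characteristic functions. For two classes of varieties, we also decide
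when $\Theta$ alone classifies all the elements with no coisometric
direct summand. For homogeneous constraints, this happens if and only if
the constrained creation operators span at most one dimension modulo the
compact operators. For commuting $n$-tuples with arbitrary polynomial
constraints, it happens if and only if each connected component of the
zero set in the open ball is a point or a nonsingular analytic disc.
\end{abstract}

\maketitle

\section*{Introduction}

This paper takes up the model theory developed by Popescu in \cite{Po-I}
and \cite{Po-II} for the noncommutative domains
$$
\BB_f(\cH):=\{T=(T_1,\ldots,T_n)\in B(\cH)^n:\ g(f(T))=T \text{ and }
\|f(T)\|\leq 1\},
$$
where $f$ is an $n$-tuple of formal power series with the model property
and $g$ is its inverse. According to Theorems 4.3 and 4.5 of
\cite{Po-II}, a completely non-coisometric (c.n.c.) $n$-tuple $T$ in the
variety defined by an ideal $J$ can be rebuilt from its constrained
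characteristic function $\Theta_{f,T,J}$. For one contraction, the
theorem of Sz.-Nagy and Foia\c s \cite{SzF} needs no c.n.c. hypothesis:
it is enough to discard the unitary summand. Our aim is to remove the
hypothesis in Popescu's setting, and to find out on which varieties the
characteristic function remains a complete invariant.

The c.n.c. hypothesis is also present in the theory of row contractions
\cite{Po-charact}, in its constrained and commutative versions
(\cite{Po-var2}, \cite{BES}), and in the recent de Branges--Rovnyak
model of Martin and Sampat \cite{MS}. The closest earlier works that go
beyond it are the following two. Ball and Vinnikov \cite{BV} classified
the completely non-unitary row contractions by the characteristic
function and a Cuntz weight. Their model lives on the full Fock space
and does not single out the data belonging to a given variety. Ball and
Bolotnikov \cite{BB} obtained a partial extension of the commutative
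theory, in which an Agler decomposition is the added invariant and a
close connectedness condition is imposed. The idea of a second invariant
comes from these papers. In the absence of constraints, our Theorem
\ref{classif} is a variant of the Ball--Vinnikov theorem.

Section 1 fixes the notation. We work with varieties
$\cV_{f,\cP}(\cH)\subseteq\BB_f(\cH)$ defined by an arbitrary subset
$\cP$ of the noncommutative analytic Toeplitz algebra. Their c.n.c.
parts are the varieties $\cV^{cnc}_{f,J}(\cH)$ of \cite{Po-II}, with
universal model $(B_1,\ldots,B_n)$ acting on a space $\cN$.

In Section 2, we associate with a contractive multi-analytic operator
$\Theta$ the operator
$$
\nabla_\Theta:=(P_{(\ker\Theta)^\perp}-\Theta^*\Theta)^{1/2}.
$$
A {\it completion} of $\Theta$ is a coisometric $n$-tuple $C$, acting on
a space $\cR\supseteq\overline{\ran}\,\nabla_\Theta$, which obeys the
constraints $\cP$ and satisfies
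$C_i\nabla_\Theta=\nabla_\Theta(f_i(B)\otimes I)$. We prove that every
$T\in\cV_{f,\cP}(\cH)$ determines a completion $C_T$ of
$\Theta=\Theta_{f,T,J}$ and is unitarily equivalent to the $n$-tuple
${\bf T}$ given by
$$
{\bf H}:=[(\cN\otimes\cD_{f,T})\oplus\cR]\ominus
\{\Theta x\oplus\nabla_\Theta x\},\qquad
{\bf T}_i^*:=[(B_i^*\otimes I)\oplus g_i(C_T)^*]|_{\bf H}.
$$
The pair $(\Theta_{f,T,J},C_T)$ is a complete unitary invariant on the
whole variety. The c.n.c. case is the one in which
$\cR=\overline{\ran}\,\nabla_\Theta$, and there we recover the model and
the invariant of \cite{Po-II}.

The remaining results described here assume that $f$ maps $\BB_f$ onto
the closed unit ball. This is true for the identity, for polynomial
automorphisms, and for all the examples of \cite{Po-I}. Every completion
of every purely contractive $\Theta$ then comes from an element of the
variety. In Section 3 we turn this into an intrinsic description of the
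constrained characteristic functions. For homogeneous constraints they
are, up to weak coincidence, the purely contractive $\Theta$ such that
$$
\|\nabla_\Theta\, p(f(B)\otimes I)x\|\leq
\|p(f(B))\|_{ess}\,\|\nabla_\Theta x\|
$$
for all matrix polynomials $p$ and all $x$. For commuting $n$-tuples,
this problem was studied in \cite{BES} in the pure case and in
\cite{BBF} by means of commutative realizations.

Call $T$ {\it reduced} if $f(T)$ has no nonzero coisometric direct
summand. Such a summand adds only a zero block to the characteristic
function, and for $n\geq2$ it cannot in general be recovered from that
block (see \cite[Section 3]{BES}). We say that a variety has the {\it
Nagy--Foia\c s property} if any two of its reduced elements whose
constrained characteristic functions coincide are unitarily equivalent.
In Section 4, we show that a variety defined by homogeneous
noncommutative polynomials has this property if and only if
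$f_1(B),\ldots,f_n(B)$ span a space of dimension at most one in the
Calkin algebra.

Section 5 deals with commuting $n$-tuples and arbitrary polynomial
constraints, with zero set $X\subseteq\CC^n$. Let $\Bn$ be the open unit
ball of $\CC^n$. We prove that the Nagy--Foia\c s property holds if and
only if each connected component of $X\cap\Bn$ is a point or a
nonsingular analytic disc. Thus it holds for the parabola $z_2=z_1^2$,
and fails for the cusp $z_1^2=z_2^3$ and the hyperbola $z_1z_2=1/4$.

We do not know a comparable criterion for constraints that are neither
homogeneous nor commutative.

\section{Noncommutative varieties and constrained characteristic
functions}

In this section, we collect the facts we need from \cite{Po-I},
\cite{Po-II}, \cite{Po-charact}, and \cite{Po-var}, and we define the
varieties without any c.n.c. assumption.

Let $\FF_n^+$ be the unital free semigroup on $n<\infty$ generators. Let
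$F^2(H_n)$ be the full Fock space, with orthonormal basis
$\{e_\alpha\}_{\alpha\in\FF_n^+}$ and vacuum vector $1$. The left
creation operators $S_1,\ldots,S_n$ and the identity generate the norm
closed algebra $\cA_n$ and the WOT-closed algebra $F_n^\infty$. For an
$n$-tuple $A$ and a word $\alpha=i_1\cdots i_k$, we write
$A_\alpha:=A_{i_1}\cdots A_{i_k}$. We also regard $A$ as a row operator,
and call it {\it coisometric} if $\sum A_iA_i^*=I$. If $A$ is a row
contraction, $\varphi\in F_n^\infty$, and $0\leq r<1$, then the series
$\varphi(rA)$ converges in norm and $\|\varphi(rA)\|\leq\|\varphi\|$.
Moreover, $\varphi(rS)\to\varphi$ strongly as $r\to1$, and in norm if
$\varphi\in\cA_n$ (see \cite{Po-von}, \cite{Po-II}).

Let $f$ have the model property \cite[Section 1]{Po-II} and let $g$ be
its inverse. We use only two features of this notion. First, the Hardy
space $\HH^2(f)$ can be identified with $F^2(H_n)$ so that $M_{f_i}=S_i$,
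$M_{Z_i}=g_i(S)\in F_n^\infty$, and $H^\infty(\BB_f)=F_n^\infty$.
Second, the evaluations in the definition of $\BB_f(\cH)$ are strongly
convergent series or strong radial limits. By Abel's theorem, in either
case
\begin{equation}\label{radial}
f_i(T)=\text{SOT-}\lim_{r\to1}f_i(rT),\qquad
T_i=\text{SOT-}\lim_{r\to1}g_i(rf(T)),\qquad T\in\BB_f(\cH).
\end{equation}
Hence $T$ and $f(T)$ have the same reducing subspaces, and a unitary
intertwines $T$ with $T'$ exactly when it intertwines $f(T)$ with
$f(T')$.

We call $f$ {\it full} if every row contraction equals $f(T)$ for some
$T\in\BB_f$. This is clear for polynomial automorphisms. By
\cite[Proposition 3.3]{Po-II}, it holds for the class
${\mathcal M}^b_{rad}$, which contains all the examples of \cite{Po-I}.

Fix a set $\cP\subseteq F_n^\infty$ and let $J$ be the WOT-closed
two-sided ideal it generates. Set
$$
\cN:=F^2(H_n)\ominus\overline{JF^2(H_n)},\qquad
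B_i:=P_\cN M_{Z_i}|_\cN,\qquad F_i:=P_\cN S_i|_\cN=f_i(B).
$$
As in \cite{Po-II}, we always assume that $J$ is proper, that is,
$\cN\neq\{0\}$. The vector $\xi:=P_\cN1$ is cyclic for
$F=(F_1,\ldots,F_n)$, and $I-\sum F_iF_i^*=\xi\xi^*$. A row contraction
$A$ is called {\it constrained} if
$$
\text{WOT-}\lim_{r\to1}q(rA)=0,\qquad q\in\cP.
$$
The $n$-tuple $F$ is constrained. The property is preserved by direct
sums and by compressions to co-invariant subspaces. We define
$$
\cV_{f,\cP}(\cH):=\{T\in\BB_f(\cH):\ f(T)\text{ is constrained}\}.
$$
For polynomial constraints, the condition reads $(q\circ f)(T)=0$, as in
\cite[Section 5]{Po-II}.

Given a row contraction $A$ on $\cH$, let $\Delta:=(I-AA^*)^{1/2}$ and
$\Delta_*:=(I-A^*A)^{1/2}$, and let $\cD\subseteq\cH$ and
$\cD_*\subseteq\cH^{(n)}$ be the closures of their ranges. Set
$$
Q:=\text{SOT-}\lim_{k\to\infty}\sum_{|\alpha|=k}A_\alpha A_\alpha^*,
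\qquad Kh:=\sum_{\alpha\in\FF_n^+}e_\alpha\otimes\Delta A_\alpha^*h.
$$
The characteristic function of $A$ is the contraction
$\widetilde\Theta:F^2(H_n)\otimes\cD_*\to F^2(H_n)\otimes\cD$ which
intertwines the operators $S_i\otimes I$ and satisfies
\begin{equation}\label{symbol}
\widetilde\Theta(1\otimes x)=-1\otimes Ax+
\sum_{i=1}^n(S_i\otimes I)K(\Delta_*x)_i,\qquad x\in\cD_*.
\end{equation}
For every row contraction one has (see \cite{Po-var})
\begin{equation}\label{free}
KA_i^*=(S_i^*\otimes I)K,\qquad K^*K=I-Q,\qquad
KK^*+\widetilde\Theta\widetilde\Theta^*=I.
\end{equation}
The subspace $\cH_c:=\ker K=\ker(I-Q)$ is invariant under each $A_i^*$,
and $A$ is c.n.c. if $\cH_c=\{0\}$. When $A$ is constrained, we set
$$
\Theta_A:=(P_\cN\otimes I)\widetilde\Theta|_{\cN\otimes\cD_*}.
$$
The {\it constrained characteristic function} of $T\in\cV_{f,\cP}(\cH)$
is $\Theta_{f,T,J}:=\Theta_{f(T)}$. We call $T$ c.n.c. if $f(T)$ is, and
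we write $\cD_{f,T}$ for the space $\cD$ of $f(T)$.

From now on, we abbreviate $F_i\otimes I$ to $F_i$. An operator
$\Theta:\cN\otimes\cE_*\to\cN\otimes\cE$ is {\it multi-analytic} if
$\Theta F_i=F_i\Theta$ for all $i$. A multi-analytic contraction is {\it
purely contractive} if $\|\Theta^*(\xi\otimes e)\|<\|\xi\otimes e\|$ for
all nonzero $e\in\cE$. This is the usual notion when $1\in\cN$.

\begin{lemma}\label{basic}
If $A$ is a constrained row contraction, then
$K\cH\subseteq\cN\otimes\cD$, the operator $\Theta_A$ is multi-analytic
and purely contractive, and
\begin{equation}\label{fact}
KA_i^*=F_i^*K,\qquad KK^*+\Theta_A\Theta_A^*=I_{\cN\otimes\cD}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{free}, $K^*(S_\alpha q(rS)\otimes I)=A_\alpha q(rA)K^*$.
Letting $r\to1$ gives $K^*(S_\alpha q\otimes I)=0$ for $q\in\cP$. The
ranges of the operators $S_\alpha q$ span $\cN^\perp$, so
$K\cH\subseteq\cN\otimes\cD$. The operator $\widetilde\Theta$
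intertwines $\psi\otimes I$ for every $\psi\in J$, and therefore maps
$\cN^\perp\otimes\cD_*$ into $\cN^\perp\otimes\cD$. Compressing to
$\cN$, we see that $\Theta_A$ is multi-analytic and that \eqref{fact}
holds. Finally, $K^*(\xi\otimes e)=K^*(1\otimes e)=\Delta e\neq0$ for
nonzero $e\in\cD$, so $\Theta_A$ is purely contractive.
\end{proof}

If $A$ is constrained and c.n.c., then $K^*$ has dense range and
$\psi(A)K^*=K^*(\psi\otimes I)=0$ for $\psi\in J$. Thus the c.n.c. part
of $\cV_{f,\cP}(\cH)$ is the variety $\cV^{cnc}_{f,J}(\cH)$ of
\cite{Po-II}.

\section{Models and unitary invariants for arbitrary $n$-tuples in
$\cV_{f,\cP}(\cH)$}

In this section, we introduce the completions of a multi-analytic
operator. We use them to model and classify all the elements of a
noncommutative variety.

Let $\Theta:\cN\otimes\cE_*\to\cN\otimes\cE$ be a multi-analytic
contraction. Define
$$
\nabla_\Theta:=(P_{(\ker\Theta)^\perp}-\Theta^*\Theta)^{1/2},\qquad
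\cR_\Theta:=\overline{\ran}\,\nabla_\Theta,\qquad
{\bf G}_\Theta:=\{\Theta x\oplus\nabla_\Theta x:\ x\in\cN\otimes\cE_*\}.
$$
The map $x\mapsto\Theta x\oplus\nabla_\Theta x$ is a partial isometry
with initial space $\overline{\ran}\,\Theta^*$. In particular,
${\bf G}_\Theta$ is closed, $\nabla_\Theta$ vanishes on $\ker\Theta$,
and the vectors $\nabla_\Theta\Theta^*y$ are dense in $\cR_\Theta$. We
also have
\begin{equation}\label{nabla}
\|\nabla_\Theta\Theta^*y\|^2=
\langle\Theta\Theta^*(I-\Theta\Theta^*)y,y\rangle,\qquad
y\in\cN\otimes\cE.
\end{equation}
If there are bounded operators $Y_i$ on $\cR_\Theta$ with
$Y_i\nabla_\Theta=\nabla_\Theta F_i$, then they are unique, and we call
$Y_\Theta:=(Y_1,\ldots,Y_n)$ the {\it residual $n$-tuple} of $\Theta$.

A {\it completion} of $\Theta$ is a constrained coisometric $n$-tuple
$C$ on a Hilbert space $\cR\supseteq\cR_\Theta$ such that
\begin{equation}\label{compl}
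C_i\nabla_\Theta=\nabla_\Theta F_i,\qquad i=1,\ldots,n.
\end{equation}
In other words, $Y_\Theta$ exists and $C$ extends it. We allow
$\cR=\{0\}$. The completion is {\it minimal} if no nonzero subspace of
$\cR\ominus\cR_\Theta$ reduces $C$. By \eqref{compl}, the subspace
${\bf G}_\Theta$ is invariant under each $F_i\oplus C_i$. Therefore
\begin{equation}\label{modelA}
{\bf H}(\Theta,C):=[(\cN\otimes\cE)\oplus\cR]\ominus{\bf G}_\Theta,
\qquad {\bf A}_i^*:=(F_i^*\oplus C_i^*)|_{{\bf H}(\Theta,C)}
\end{equation}
defines a constrained row contraction ${\bf A}={\bf A}(\Theta,C)$.

Let $\Theta':\cN\otimes\cE_*'\to\cN\otimes\cE'$ be another
multi-analytic contraction. Recall that $\Theta$ and $\Theta'$ {\it
coincide} if $(I\otimes\tau)\Theta=\Theta'(I\otimes\tau_*)$ for some
unitaries $\tau$ and $\tau_*$. Following \cite{BES}, we say that they
{\it coincide weakly} if
$$
(I\otimes\tau)\Theta\Theta^*(I\otimes\tau)^*=\Theta'\Theta'^*
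$$
for some unitary $\tau:\cE\to\cE'$. We abbreviate $I\otimes\tau$ to
$\tau$. The {\it null space} of $\Theta$ is
$\{e\in\cE_*:\Theta(\xi\otimes e)=0\}$. The commutative version of item
(iii) below is in \cite[Section 2]{BES}.

\begin{lemma}\label{weak}
Assume that $\Theta$ and $\Theta'$ coincide weakly by means of $\tau$.
\begin{enumerate}
\item[(i)] The formula
$\widehat\tau\,\nabla_\Theta\Theta^*y:=\nabla_{\Theta'}\Theta'^*\tau y$
defines a unitary $\widehat\tau:\cR_\Theta\to\cR_{\Theta'}$, and
$\tau\oplus\widehat\tau$ maps ${\bf G}_\Theta$ onto ${\bf G}_{\Theta'}$.
\item[(ii)] If $Y_\Theta$ exists, then so does $Y_{\Theta'}$, and
$\widehat\tau$ intertwines them.
\item[(iii)] If the null spaces have the same dimension, then $\Theta$
and $\Theta'$ coincide.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{nabla} and the density of the vectors
$\Theta\Theta^*y\oplus\nabla_\Theta\Theta^*y$ in ${\bf G}_\Theta$.

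By (i), $\tau$ maps $\ran\Theta$ onto $\ran\Theta'$. Since
$\nabla_{\Theta'}$ vanishes on $\ker\Theta'$, item (i) also shows that
$\Theta'x'=\tau\Theta x$ implies
$\nabla_{\Theta'}x'=\widehat\tau\nabla_\Theta x$. If $(x,x')$ satisfies
the first of these relations, then so does $(F_ix,F_ix')$. Hence
$\nabla_{\Theta'}F_ix'=\widehat\tau Y_i\widehat\tau^*\nabla_{\Theta'}x'$
for every $x'$, which proves (ii).

For (iii), put $\theta e:=\Theta(\xi\otimes e)$ and define $\theta'$
likewise. Then
$$
\theta\theta^*=\Theta\Big(I-\sum F_iF_i^*\Big)\Theta^*
=\Theta\Theta^*-\sum F_i\Theta\Theta^*F_i^*,
$$
so $(\tau\theta)(\tau\theta)^*=\theta'\theta'^*$. Thus there is a
unitary $\tau_*:(\ker\theta)^\perp\to(\ker\theta')^\perp$ with
$\theta'\tau_*=\tau\theta$ on $(\ker\theta)^\perp$. We extend it by a
unitary between the kernels. Since $\xi$ is cyclic, we obtain
$\Theta'(I\otimes\tau_*)=\tau\Theta$.
\end{proof}

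Two pairs $(\Theta,C)$ and $(\Theta',C')$, each consisting of a
multi-analytic contraction and a completion, are called {\it equivalent}
if $\Theta$ and $\Theta'$ coincide weakly by means of some $\tau$ and
there is a unitary $W:\cR\to\cR'$ such that
$$
W|_{\cR_\Theta}=\widehat\tau,\qquad WC_i=C_i'W,\quad i=1,\ldots,n.
$$

Now let $T\in\cV_{f,\cP}(\cH)$, $A:=f(T)$, and $\cR_T:=\overline{Q\cH}$.
Since $\sum A_iQA_i^*=Q$, there is a coisometric $n$-tuple
$C_T=(C_1,\ldots,C_n)$ on $\cR_T$ such that
\begin{equation}\label{CT}
C_i^*Q^{1/2}h=Q^{1/2}A_i^*h\quad(h\in\cH),\qquad
Q^{1/2}C_iz=A_iQ^{1/2}z\quad(z\in\cR_T).
\end{equation}
The first relation is the definition and the second is its adjoint. For
$\varphi\in F_n^\infty$, the operators $\varphi(rC_T)$ are uniformly
bounded and $\varphi(rC_T)^*Q^{1/2}=Q^{1/2}\varphi(rA)^*$. Taking
$\varphi\in\cP$, we see that $C_T$ is constrained. Taking $\varphi=g_i$
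and using \eqref{radial}, we see that
$g_i(C_T):=\text{WOT-}\lim_{r\to1}g_i(rC_T)$ exists and
\begin{equation}\label{gC}
g_i(C_T)^*Q^{1/2}=Q^{1/2}T_i^*.
\end{equation}

Let $\Theta:=\Theta_{f,T,J}$. By \eqref{free} and \eqref{fact}, we have
$\Theta\Theta^*(I-\Theta\Theta^*)=KQK^*$. In view of \eqref{nabla}, the
formula
\begin{equation}\label{iota}
\iota\,\nabla_\Theta\Theta^*y:=-Q^{1/2}K^*y,\qquad y\in\cN\otimes\cD,
\end{equation}
defines an isometry $\iota:\cR_\Theta\to\cR_T$. We use it to regard
$\cR_\Theta$ as a subspace of $\cR_T$.

The isometry $h\mapsto Kh\oplus Q^{1/2}h$ in the next theorem is a
standard device, which goes back to Douglas \cite{Do} for $n=1$. For
commuting c.n.c. $n$-tuples, relation \eqref{iota} and the computation
of the range of this isometry appear in \cite[Section 3]{BES}.

\begin{theorem}\label{model}
Let $f$ have the model property, let $\cP\subseteq F_n^\infty$, and let
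$T$ be any element of $\cV_{f,\cP}(\cH)$. Then $C_T$ is a completion of
$\Theta:=\Theta_{f,T,J}$. The map $\Pi h:=Kh\oplus Q^{1/2}h$ is a
unitary from $\cH$ onto ${\bf H}:={\bf H}(\Theta,C_T)$ which carries
$f(T)$ to ${\bf A}(\Theta,C_T)$, and
$$
\Pi T_i^*\Pi^*=[(B_i^*\otimes I)\oplus g_i(C_T)^*]|_{\bf H},\qquad
i=1,\ldots,n.
$$
Moreover,
\begin{enumerate}
\item[(i)] $\cR_T\ominus\cR_\Theta=\cH_c$, so that $T$ is c.n.c. if and
only if $\cR_T=\cR_\Theta$;
\item[(ii)] $T$ is reduced if and only if the completion $C_T$ is
minimal.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\nabla$ for $\nabla_\Theta$. We claim that
\begin{equation}\label{orth}
Q^{1/2}\iota\nabla=-K^*\Theta.
\end{equation}
Both sides vanish on $\ker\Theta$. At $\Theta^*y$ both are equal to
$-QK^*y$, because $K^*(I-KK^*)=QK^*$. This proves the claim. Using
\eqref{CT}, \eqref{orth}, and \eqref{fact}, we obtain
$$
Q^{1/2}C_i\iota\nabla=A_iQ^{1/2}\iota\nabla=-A_iK^*\Theta
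=-K^*\Theta F_i=Q^{1/2}\iota\nabla F_i.
$$
Since $Q^{1/2}$ is injective on $\cR_T$, it follows that $C_T$ is a
completion of $\Theta$.

The map $\Pi$ is an isometry by \eqref{free}, and its range lies in
${\bf H}$ by \eqref{orth}. Let $y\oplus z\in{\bf H}$ be orthogonal to
this range. Then
$$
\Theta^*y+\nabla\iota^*z=0,\qquad K^*y+Q^{1/2}z=0.
$$
The adjoint of \eqref{iota} is $\Theta\nabla\iota^*z=-KQ^{1/2}z$. Apply
$\Theta$ to the first equation and $K$ to the second, and add. The
result is $y=(\Theta\Theta^*+KK^*)y=0$. Then $Q^{1/2}z=0$, so $z=0$.
Thus $\Pi\cH={\bf H}$.

Relations \eqref{fact} and \eqref{CT} give
$\Pi A_i^*=(F_i^*\oplus C_i^*)\Pi$. Letting $r\to1$ in
$Kg_i(rA)^*=g_i(rF)^*K$, we get $KT_i^*=(B_i^*\otimes I)K$. Together
with \eqref{gC}, this proves the formula for $\Pi T_i^*\Pi^*$.

By \eqref{iota}, a vector $z\in\cR_T$ is orthogonal to
$\iota\cR_\Theta$ if and only if $KQ^{1/2}z=0$, that is,
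$Q^{1/2}(I-Q)z=0$. As $(I-Q)z\in\cR_T$, this means that $z\in\cH_c$.
Since $\cH_c\subseteq\cR_T$, item (i) follows.

The operator $Q^{1/2}$ is injective on $\cR_T$ and is the identity on
$\cH_c$. For $h\in\cH_c$, relation \eqref{CT} gives $C_i^*h=A_i^*h$ and
$Q^{1/2}C_ih=A_ih$. Hence a subspace of $\cH_c$ reduces $A$ if and only
if it reduces $C_T$. The reducing subspaces on which $A$ is coisometric
are precisely those contained in $\cH_c$. Therefore (ii) follows from
(i).
\end{proof}

The operator $(I-\Theta^*\Theta)^{1/2}$ agrees with $\nabla_\Theta$ on
$(\ker\Theta)^\perp$ and with the identity on $\ker\Theta$. Hence, when
$T$ is c.n.c., the space ${\bf H}$ is the model space of
\cite[Theorem 4.3]{Po-II}. We now come to the classification.

\begin{theorem}\label{classif}
Let $f$ have the model property and let $\cP\subseteq F_n^\infty$.
\begin{enumerate}
\item[(i)] Two $n$-tuples $T\in\cV_{f,\cP}(\cH)$ and
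$T'\in\cV_{f,\cP}(\cH')$ are unitarily equivalent if and only if the
pairs $(\Theta_{f,T,J},C_T)$ and $(\Theta_{f,T',J},C_{T'})$ are
equivalent.
\item[(ii)] Assume that $f$ is full. If $\Theta$ is purely contractive
and $C$ is any completion of $\Theta$, then there is $T$ in the variety
such that $(\Theta_{f,T,J},C_T)$ is equivalent to $(\Theta,C)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be a unitary intertwining $T$ and $T'$. It also intertwines
$f(T)$ and $f(T')$, so $\tau:=U|_{\cD}$ and $W:=U|_{\cR_T}$ satisfy
$\tau K=K'U$ and $WQ^{1/2}=Q'^{1/2}U$. By \eqref{fact}, \eqref{CT}, and
\eqref{iota}, they form an equivalence of the pairs.

Conversely, let $\tau$ and $W$ form an equivalence. By Lemma \ref{weak},
the unitary $\tau\oplus W$ maps one model space onto the other. It
intertwines $F_i\oplus C_i$ with $F_i\oplus C_i'$. By Theorem
\ref{model}, $f(T)$ and $f(T')$ are unitarily equivalent, and hence so
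are $T$ and $T'$. This proves (i).

To prove (ii), let ${\bf H}$ and ${\bf A}$ be given by \eqref{modelA},
and choose $T\in\BB_f({\bf H})$ with $f(T)={\bf A}$. Then
$T\in\cV_{f,\cP}({\bf H})$. Below, $\Delta$, $\cD$, $K$, $Q$, and
$\iota$ refer to ${\bf A}$. Let $P_1:{\bf H}\to\cN\otimes\cE$ and
$P_2:{\bf H}\to\cR$ be the coordinate maps. Since
$x\mapsto\Theta x\oplus\nabla_\Theta x$ is a partial isometry onto
${\bf G}_\Theta$, we have
\begin{equation}\label{PP}
P_1P_1^*=I-\Theta\Theta^*,\qquad P_2P_1^*=-\nabla_\Theta\Theta^*.
\end{equation}

For $y\in\cN\otimes\cE$, let $y(0)\in\cE$ be the coefficient of the
vacuum vector. As $C$ is coisometric,
$$
\|\Delta h\|^2=\|P_1h\|^2-\sum\|F_i^*P_1h\|^2=\|(P_1h)(0)\|^2.
$$
So $\tau\Delta h:=(P_1h)(0)$ defines an isometry $\tau:\cD\to\cE$. If
$e$ is orthogonal to its range, then $P_1^*(\xi\otimes e)=0$. Since
$\Theta$ is purely contractive, \eqref{PP} forces $e=0$. Thus $\tau$ is
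unitary. Moreover,
$$
\tau Kh=\sum_\alpha e_\alpha\otimes(F_\alpha^*P_1h)(0)=P_1h.
$$
By \eqref{fact} and \eqref{PP}, the operators $\Theta_{\bf A}$ and
$\Theta$ coincide weakly by means of $\tau$.

Next, $\sum_{|\alpha|=k}\|F_\alpha^*P_1h\|^2\to0$, so $Q=P_2^*P_2$. If
$z\in\cR$ is orthogonal to the range of $P_2$, then
$0\oplus z=\Theta x\oplus\nabla_\Theta x$ for some $x$. Then
$x\in\ker\Theta$, whence $z=0$. Therefore $WQ^{1/2}:=P_2$ defines a
unitary $W:\cR_T\to\cR$. By \eqref{modelA} and \eqref{CT}, it
intertwines $C_T$ and $C$. Finally, \eqref{iota} and \eqref{PP} give
$$
W\iota\,\nabla_{\Theta_{\bf A}}\Theta_{\bf A}^*y=-P_2K^*y
=-P_2P_1^*\tau y=\nabla_\Theta\Theta^*\tau y,
$$
which says that $W$ extends $\widehat\tau$.
\end{proof}

As a first consequence, Theorem 4.5 of \cite{Po-II} holds with weak
coincidence, and with the c.n.c. hypothesis on only one of the two
$n$-tuples.

\begin{corollary}
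Let $f$ have the model property and let $T$ and $T'$ belong to
$\cV_{f,\cP}$, with $T$ c.n.c. and $T'$ reduced. If their constrained
characteristic functions coincide weakly, then $T$ and $T'$ are
unitarily equivalent.
\end{corollary}

\begin{proof}
Let $\Theta$ and $\Theta'$ be the two functions and put $C':=C_{T'}$. By
Theorem \ref{model}, $Y_\Theta=C_T$ is coisometric. By Lemma \ref{weak},
so is $Y':=Y_{\Theta'}$. For $y\in\cR_{\Theta'}$, the vector $Y_i'^*y$
is the projection of $C_i'^*y$ onto $\cR_{\Theta'}$, and
$\sum\|Y_i'^*y\|^2=\|y\|^2=\sum\|C_i'^*y\|^2$. Hence $\cR_{\Theta'}$
reduces $C'$, and minimality gives $C'=Y'$. Now apply Theorem
\ref{classif} with $W=\widehat\tau$.
\end{proof}

\section{Multi-analytic operators which are constrained characteristic
functions}

In this section, we express the existence of a completion by an
inequality, and thereby describe the constrained characteristic
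functions of all the elements of a variety.

For an $m\times m$ matrix $p$ of noncommutative polynomials, set
$$
\|p\|_\partial:=\sup\{\|p(C)\|:\ C\text{ is constrained and
coisometric}\}.
$$
This is $0$ if there is no such $C$ on a nonzero space. We let
$\nabla_\Theta$ act entrywise on $m$-tuples of vectors.

\begin{theorem}\label{inverse}
Let $f$ have the model property and be full, let $\cP\subseteq\cA_n$,
and let $\Theta:\cN\otimes\cE_*\to\cN\otimes\cE$ be a multi-analytic
contraction. Then $\Theta$ coincides weakly with $\Theta_{f,T,J}$ for
some $T\in\cV_{f,\cP}$ if and only if $\Theta$ is purely contractive and
\begin{equation}\label{ineq}
\|\nabla_\Theta\,p(F)x\|\leq\|p\|_\partial\,\|\nabla_\Theta x\|
\end{equation}
for all $m\geq1$, all $m\times m$ matrix polynomials $p$, and all
$x\in(\cN\otimes\cE_*)^{(m)}$.
\end{theorem}

\begin{proof}
Weak coincidence preserves pure contractivity and, by Lemma \ref{weak},
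the existence of a completion. By Lemma \ref{basic} and Theorems
\ref{model} and \ref{classif}, it suffices to show that $\Theta$ has a
completion if and only if \eqref{ineq} holds. If $C$ is a completion,
then $\nabla_\Theta p(F)x=p(C)\nabla_\Theta x$, and \eqref{ineq}
follows.

Conversely, assume \eqref{ineq}. We may suppose that
$\cR_\Theta\neq\{0\}$. Then $Y:=Y_\Theta$ exists and
$\|p(Y)\|\leq\|p\|_\partial$ for all $p$. Taking a direct sum, we find a
constrained coisometric $n$-tuple $C^u$ with
$\|p(C^u)\|=\|p\|_\partial$ for all $p$. The map $p(C^u)\mapsto p(Y)$ is
a unital completely contractive homomorphism. By Arveson's dilation
theorem \cite{Arv}, there is a unital $*$-representation $\pi$ of the
$C^*$-algebra generated by $C^u$, on a space $\cK\supseteq\cR_\Theta$,
such that $D:=\pi(C^u)$ satisfies
$$
p(Y)=P_{\cR_\Theta}\,p(D)|_{\cR_\Theta}
$$
for all scalar polynomials $p$. The $n$-tuple $D$ is coisometric. It is
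constrained because, for $q\in\cP\subseteq\cA_n$, the operators
$q(rC^u)$ tend to $0$ in norm.

Let $\cK_1:=\bigvee_\alpha D_\alpha\cR_\Theta$. By Sarason's lemma on
semi-invariant subspaces \cite{Sa}, the subspace
$\cK_0:=\cK_1\ominus\cR_\Theta$ is invariant under $D$. The compression
of $D$ to the co-invariant subspace $\cK\ominus\cK_0$ is constrained and
coisometric. It leaves $\cR_\Theta$ invariant and restricts there to
$Y$. Hence it is a completion of $\Theta$.
\end{proof}

For homogeneous constraints, the seminorm $\|\cdot\|_\partial$ can be
read off the universal model. The proof is the usual Poisson transform
argument (compare \cite{Po-var}).

\begin{proposition}\label{ess}
If $\cP$ consists of homogeneous polynomials, then $\|p\|_\partial$ is
the essential norm of $p(F)$, for every matrix polynomial $p$.
\end{proposition}

\begin{proof}
Since $I-\sum F_iF_i^*$ has rank one, the image of $F$ in the Calkin
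algebra is coisometric, and it satisfies the constraints. Thus
$\|p(F)\|_{ess}\leq\|p\|_\partial$.

Let $C$ be constrained and coisometric on $\cR\neq\{0\}$. For $0<r<1$,
the $n$-tuple $rC$ is constrained, by homogeneity. By Lemma \ref{basic},
$$
K_rh:=(1-r^2)^{1/2}\sum_\alpha r^{|\alpha|}e_\alpha\otimes C_\alpha^*h
$$
is an isometry into $\cN\otimes\cR$, and $p(rC)=K_r^*p(F)K_r$. If $P_k$
is the projection onto the span of the $e_\alpha$ with $|\alpha|<k$,
then $\|(P_k\otimes I)K_r\|^2=1-r^{2k}$. Consequently,
$\|(M\otimes I)K_r\|\to0$ as $r\to1$ for every compact operator $M$. It
follows that $\|p(C)\|\leq\|p(F)+M\|$ for every compact $M$ on
$\cN^{(m)}$.
\end{proof}

\section{The Nagy--Foia\c s property and homogeneous varieties}

In this section, we give a sufficient condition for the Nagy--Foia\c s
property and a way of constructing counterexamples. Together they settle
the case of homogeneous constraints.

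A compact set $E\subset\CC^n$ is a {\it Dirichlet set} if the functions
$a+\bar b$, where $a$ and $b$ are polynomials, are dense in $C(E)$. The
next proof adapts the classical argument for the uniqueness of dilations
over Dirichlet algebras (see \cite[Chapter 4]{Pa}).

\begin{proposition}\label{dirichlet}
Let $f$ have the model property and let $E$ be a Dirichlet set. Assume
that every constrained coisometric $n$-tuple is the compression, to a
co-invariant subspace, of a commuting normal $n$-tuple with joint
spectrum in $E$. Then any two reduced elements of $\cV_{f,\cP}$ whose
constrained characteristic functions coincide weakly are unitarily
equivalent.
\end{proposition}

\begin{proof}
Let $C$ be a minimal completion of some $\Theta$, acting on $\cR$. Let
$Y:=Y_\Theta$ and let $N$ be a normal $n$-tuple as in the hypothesis.
Given polynomials $p$ and $q$, choose polynomials $a_k$ and $b_k$ with
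$a_k+\bar b_k\to p\bar q$ uniformly on $E$. For $y\in\cR_\Theta$, we
have
\begin{equation}\label{dir}
p(C)q(C)^*y=P_\cR\,p(N)q(N)^*y=\lim_{k\to\infty}[a_k(Y)y+b_k(C)^*y].
\end{equation}
So the closed span of the vectors $q(C)^*y$ reduces $C$. By minimality,
it equals $\cR$. Relation \eqref{dir} also gives
$$
\langle q(C)^*y,p(C)^*y'\rangle=
\lim_{k\to\infty}\langle[a_k(Y)+b_k(Y)^*]y,y'\rangle,\qquad
y,y'\in\cR_\Theta,
$$
and the right-hand side depends only on $Y$.

Now let $\Theta'$ coincide weakly with $\Theta$ by means of $\tau$, and
let $C'$ be a minimal completion of $\Theta'$. By Lemma \ref{weak} and
the above, $q(C)^*y\mapsto q(C')^*\widehat\tau y$ extends to a unitary
from $\cR$ onto $\cR'$. It extends $\widehat\tau$ and intertwines $C$
and $C'$. Theorems \ref{model} and \ref{classif} finish the proof.
\end{proof}

Let $\lambda\in\Bn$. By a {\it test pair at} $\lambda$ we mean a
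constrained coisometric $n$-tuple $C$ on a space $\cR$, together with a
unit vector $h\in\cR$, such that
\begin{enumerate}
\item[(a)] $C_ih=\lambda_ih$ for $i=1,\ldots,n$;
\item[(b)] $\cR=\bigvee_\alpha C_\alpha^*h$;
\item[(c)] the row operator $C:\cR^{(n)}\to\cR$ has infinite dimensional
kernel.
\end{enumerate}

\begin{proposition}\label{test}
Let $f$ have the model property and be full, and let $\lambda\in\Bn$. To
each test pair $(C,h)$ at $\lambda$ one can attach a reduced $n$-tuple
$T(C,h)\in\cV_{f,\cP}$, which is not c.n.c. and has $\dim\cD_{f,T}=1$,
so that the following hold.
\begin{enumerate}
\item[(i)] The constrained characteristic functions of all these
$n$-tuples coincide.
\item[(ii)] If $T(C,h)$ and $T(C',h')$ are unitarily equivalent, then
$\langle C_\alpha C_\beta^*h,h\rangle=
\langle C'_\alpha C_\beta'^*h',h'\rangle$ for all
$\alpha,\beta\in\FF_n^+$.
\end{enumerate}
\end{proposition}

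\begin{proof}
If a test pair exists, then (a) shows that $\lambda$ is a constrained
row contraction on $\CC$. By Lemma \ref{basic}, the unit vector
$k:=(1-|\lambda|^2)^{1/2}\sum_\alpha\bar\lambda_\alpha e_\alpha$ lies in
$\cN$, $F_i^*k=\bar\lambda_ik$, and
$\Theta_\lambda\Theta_\lambda^*=I-kk^*$. Define
$$
\Theta:=\tfrac1{\sqrt2}\,[\,I_\cN\ \ \Theta_\lambda\,],\qquad
\text{so that}\qquad\Theta\Theta^*=I-\tfrac12kk^*.
$$
This multi-analytic operator is purely contractive, since
$\langle\xi,k\rangle\neq0$. By \eqref{nabla},
$\|\nabla_\Theta\Theta^*y\|=\frac12|\langle y,k\rangle|
=|\langle\Theta\Theta^*y,k\rangle|$. Hence
$\|\nabla_\Theta x\|=|\langle\Theta x,k\rangle|$ for all $x$. It follows
that $\cR_\Theta$ is one dimensional and $Y_\Theta=\lambda$.

Identify $\cR_\Theta$ with $\CC h$. By (a) and (b), $C$ is a minimal
completion of $\Theta$. Let $T=T(C,h)$ be given by Theorem
\ref{classif}(ii). It acts on a separable space and has
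$\dim\cD_{f,T}=1$. By Theorem \ref{model}, it is reduced and not c.n.c.
If $T(C,h)$ and $T(C',h')$ are unitarily equivalent, then Theorem
\ref{classif}(i) provides a unitary which intertwines $C$ and $C'$ and
maps $\CC h$ onto $\CC h'$. This proves (ii).

All the functions $\Theta_{f,T,J}$ coincide weakly with $\Theta$. By
Lemma \ref{weak} and separability, item (i) will follow if their null
spaces are infinite dimensional. Put $A:=f(T)$. The subspace $\cH_c$ has
codimension one in $\cR_T$. So, by (c), the vectors $x\in\cH_c^{(n)}$
annihilated by the row $C_T$ form an infinite dimensional space. For
such an $x$, relation \eqref{CT} gives $Ax=Q^{1/2}C_Tx=0$. Thus
$x=\Delta_*x\in\cD_*$. Since $Kx_i=0$ for all $i$, relation
\eqref{symbol} gives $\widetilde\Theta(1\otimes x)=0$. Therefore
$\Theta_A(\xi\otimes x)=(P_\cN\otimes I)\widetilde\Theta(1\otimes x)=0$.
\end{proof}

\begin{theorem}\label{homog}
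Let $f$ have the model property and be full, and let $\cP$ be a set of
homogeneous noncommutative polynomials. The following statements are
equivalent.
\begin{enumerate}
\item[(i)] $\cV_{f,\cP}$ has the Nagy--Foia\c s property.
\item[(ii)] There is a unit vector $\zeta\in\CC^n$ such that every
constrained coisometric $n$-tuple has the form
$(\zeta_1V,\ldots,\zeta_nV)$ for some operator $V$.
\item[(iii)] The images of $f_1(B),\ldots,f_n(B)$ in the Calkin algebra
span a space of dimension at most one.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ell$ be a linear form. By Proposition \ref{ess}, $\ell(F)$ is
compact if and only if $\ell(C)=0$ for every constrained coisometric
$C$. Both (ii) and (iii) say that the space of such forms has
codimension at most one. So they are equivalent.

Assume (ii). Each $V$ is a coisometry, so $V^*$ extends to a unitary
$U^*$. The normal $n$-tuple $(\zeta_1U,\ldots,\zeta_nU)$ has joint
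spectrum in the circle $\{t\zeta:|t|=1\}$, which is a Dirichlet set.
Proposition \ref{dirichlet} gives (i).

Assume (i). We may suppose that $n\geq2$ and that there is a constrained
coisometric $n$-tuple on a nonzero space, since otherwise (ii) is
trivial. Let $C$ be any such $n$-tuple and let $h$ be any unit vector.
The spaces $\cR_k:=\operatorname{span}\{C_\alpha^*h:|\alpha|=k\}$ are
finite dimensional and nonzero. On their external orthogonal sum, let
$\widetilde C_i^*$ act by $C_i^*:\cR_k\to\cR_{k+1}$. Then $\widetilde C$
is coisometric, and it is constrained because $\cP$ is homogeneous. The
vector $h\in\cR_0$ satisfies $\widetilde C_ih=0$ and is cyclic for the
adjoints. The row $\widetilde C$ maps
$(\cR_0\oplus\cdots\oplus\cR_k)^{(n)}$ into
$\cR_0\oplus\cdots\oplus\cR_k$, so its kernel has dimension at least
$(n-1)(k+1)$ for every $k$. Thus $(\widetilde C,h)$ is a test pair at
$0$.

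By (i) and Proposition \ref{test}, the numbers
$c_{ij}:=\langle C_iC_j^*h,h\rangle$ depend neither on $C$ nor on $h$.
Hence $C_iC_j^*=c_{ij}I$ for every constrained coisometric $C$. The
matrix $[c_{ij}]$ is positive and has trace one. A unitary change of
variables preserves homogeneity, so we may assume that this matrix is
diagonal, with entries $c_1,\ldots,c_n$ and $c_1>0$. If
$q=\sum_{|\alpha|=d}a_\alpha S_\alpha$ belongs to $\cP$, then
$$
0=q(C)q(C)^*=\sum_{|\alpha|=d}|a_\alpha|^2c_\alpha I,
$$
where $c_\alpha:=c_{i_1}\cdots c_{i_d}$. So the coefficient of $S_1^d$
in $q$ is zero. This means that the scalar $n$-tuple $(1,0,\ldots,0)$ is
constrained. It is also coisometric, and computing $c_{ij}$ from it
gives $c_2=\cdots=c_n=0$. Therefore $C_2=\cdots=C_n=0$ for every
constrained coisometric $C$, which proves (ii).
\end{proof}

The criterion is sensitive to the order of the letters. Let $n=2$. If
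$\cP=\{S_2S_1,S_2^2\}$, then $\cN$ is spanned by the vectors indexed by
the words $1^k$ and $1^k2$. Here $F_2$ has rank one, and the property
holds. If $\cP=\{S_1S_2,S_2^2\}$, the words are $1^k$ and $21^k$. Here
no nontrivial linear combination of $F_1$ and $F_2$ is compact, and the
property fails.

\section{The commutative case}

In this section, $\cP$ consists of the commutators $S_iS_j-S_jS_i$ and
an arbitrary further set of polynomials. We specialize Theorem
\ref{inverse}, and then characterize the Nagy--Foia\c s property
geometrically.

Let $X\subseteq\CC^n$ be the set of common zeros of $\cP$, and let
$E:=X\cap\partial\Bn$. We assume that $X\cap\Bn\neq\emptyset$, which
ensures that $\cN\neq\{0\}$. The polynomials need not generate a radical
ideal.

\begin{lemma}\label{normal}
Every constrained coisometric $n$-tuple is the compression, to a
co-invariant subspace, of a commuting normal $n$-tuple with joint
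spectrum in $E$. Consequently, $\|p\|_\partial=\sup_{z\in E}\|p(z)\|$.
\end{lemma}

\begin{proof}
Let $C$ be such an $n$-tuple, acting on $\cR$. Then
$(C_1^*,\ldots,C_n^*)$ is a spherical isometry. By Athavale's theorem
\cite{At}, it has a minimal commuting normal extension
$(N_1^*,\ldots,N_n^*)$, with joint spectrum in $\partial\Bn$. For
$q\in\cP$, the kernel of $q(N)^*$ reduces $N$ and contains $\cR$. By
minimality $q(N)=0$, so the joint spectrum of $N$ lies in $E$. The last
assertion follows, because each point of $E$ is itself a constrained
coisometric $n$-tuple.
\end{proof}

When $f$ is the identity and the commutators are the only constraints,
$\cN$ is the Drury--Arveson space and the multi-analytic operators are
its multipliers. Theorem \ref{inverse} then takes the following form.

\begin{corollary}
A contractive operator-valued multiplier $\Theta$ of the Drury--Arveson
space coincides weakly with the characteristic function of a commuting
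row contraction if and only if $\|\Theta(0)^*e\|<\|e\|$ for all
$e\neq0$ and
$$
\|\nabla_\Theta(px)\|\leq\sup_{z\in\Bn}\|p(z)\|\;\|\nabla_\Theta x\|
$$
for all matrix polynomials $p$ and all $x$.
\end{corollary}

A {\it representing measure} for $\lambda\in\Bn$ is a probability
measure $\mu$ on $\partial\Bn$ such that $\int p\,d\mu=p(\lambda)$ for
all polynomials $p$. For $s\in\CC^n$ with $|s|\geq1$, set
$$
\chi_s(z):=\tfrac12\big(1+\langle z,s\rangle/|s|^2\big).
$$
Then $\chi_s(s)=1$ and $|\chi_s|<1$ on $\overline{\Bn}\setminus\{s\}$.
Integrating $\chi_s^k$ and letting $k\to\infty$, we see that
representing measures have no atoms. The same is true of measures on
$\partial\Bn$ which annihilate the polynomials.

Besides standard facts on algebraic curves and Riemann surfaces, we will
use two approximation theorems.
\begin{enumerate}
\item[(A)] (Anderson, Izzo, and Wermer \cite{AIW}.) Let $E_0$ be a
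compact, polynomially convex, real-analytic variety in $\CC^n$. If each
point of $E_0$ is a peak point for the uniform closure of the
polynomials on $E_0$, then this closure is $C(E_0)$.
\item[(B)] (Bishop \cite{Bi}.) Let $L$ be a compact subset of an open
Riemann surface whose complement has no relatively compact component.
Then each continuous function on $L$ which is holomorphic in the
interior is a uniform limit of functions holomorphic on the whole
surface.
\end{enumerate}
The proof that (ii) implies (iii) below is modeled on Wermer's embedding
theorem for Dirichlet algebras \cite{We}.

\begin{theorem}\label{geom}
Let $f$ have the model property and be full, and let $\cP$, $X$, and $E$
be as above. The following statements are equivalent.
\begin{enumerate}
\item[(i)] $\cV_{f,\cP}$ has the Nagy--Foia\c s property.
\item[(ii)] Each point of $X\cap\Bn$ has at most one representing
measure carried by $E$.
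\item[(iii)] Each connected component of $X\cap\Bn$ is either a point or
a complex submanifold of $\Bn$ biholomorphic to the unit disc.
\item[(iv)] $E$ is a Dirichlet set.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{normal} and Proposition \ref{dirichlet}, (iv) implies (i).

\smallskip
(i)$\Rightarrow$(ii). For $n=1$, statement (ii) always holds, so let
$n\geq2$. Let $\mu$ be a representing measure for $\lambda$, carried by
$E$. Let $\cR$ be the closure in $L^2(\mu)$ of the complex conjugates of
the polynomials, and let $C_i^*$ be multiplication by $\bar z_i$ on
$\cR$. Then $C$ is constrained and coisometric, and $1$ is cyclic for
the adjoints. For every polynomial $p$,
$$
\langle C_i1,\bar p\rangle=\int z_ip\,d\mu=\lambda_ip(\lambda)
=\langle\lambda_i1,\bar p\rangle,
$$
so $C_i1=\lambda_i1$.

For $i\neq j$ and $h\in\cR$, the kernel of the row $C$ contains the
vector with $C_jh$ in position $i$, $-C_ih$ in position $j$, and zeros
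elsewhere. Suppose that this kernel is finite dimensional. Then each
$C_i$ has finite rank, and so does $I=\sum C_iC_i^*$. Hence each $z_i$
satisfies a nontrivial polynomial equation $\mu$-almost everywhere, and
$\mu$ has finite support. This is impossible, as $\mu$ has no atoms.

Thus $(C,1)$ is a test pair at $\lambda$. By (i) and Proposition
\ref{test}, the moments
$\langle C_\alpha C_\beta^*1,1\rangle=\int z_\alpha\bar z_\beta\,d\mu$
do not depend on $\mu$. The Stone--Weierstrass theorem gives (ii).

\smallskip
For the other two implications we need some notation. Let $\Gamma$ be
the union of the irreducible components of $X$ which have positive
dimension and meet $\Bn$. If $\Gamma$ is a curve, let $\Sigma$ be its
finite set of singular points and let $\rho:\widetilde\Gamma\to\Gamma$
be its normalization. Here $\widetilde\Gamma$ is a finite disjoint union
of open Riemann surfaces. The map $\rho$ is holomorphic and proper, has
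finite fibers, and is biholomorphic over $\Gamma\setminus\Sigma$. In
particular, $\rho_*$ is a bijection between the measures without atoms
on $\widetilde\Gamma$ and those on $\Gamma$. Set
$$
\Omega:=\rho^{-1}(\Bn),\qquad L:=\rho^{-1}(\overline{\Bn}).
$$
The function $|\rho|^2$ is subharmonic and is not constant on any
nonempty open set, so it has no local maximum. Hence the compact set $L$
has interior $\Omega$ and boundary $\rho^{-1}(\partial\Bn)$, and its
complement has no relatively compact component.

\smallskip
(ii)$\Rightarrow$(iii). Let $\Gamma_1$ be an irreducible algebraic curve
through a point $\lambda\in\Bn$. By the maximum principle and the
Hahn--Banach theorem, $\lambda$ has a representing measure carried by
$\Gamma_1\cap\partial\Bn$. Two distinct irreducible curves meet in a
finite set, so they yield distinct measures. An irreducible component of
$X$ of dimension at least two contains two such curves through each of
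its points. By (ii), it cannot meet $\Bn$. So $\Gamma$ is either empty,
in which case (iii) holds, or a curve.

Let $D$ be a component of $\Omega$. At a point $b\in\partial D$, the
harmonic function $\operatorname{Re}\langle\rho,\rho(b)\rangle-1$ is a
local barrier. So the Dirichlet problem is solvable on $D$. Let
$\omega_a$ be the harmonic measure of $a\in D$. Then $\rho_*\omega_a$ is
a representing measure for $\rho(a)$, and in particular $\omega_a$ has
no atoms.

If $a,a'\in\Omega$ and $\rho(a)=\rho(a')$, then (ii) gives
$\omega_a=\omega_{a'}$. Every holomorphic function on $\widetilde\Gamma$
then takes the same value at $a$ and $a'$, so $a=a'$. Thus $\rho$ is
injective on $\Omega$.

Fix $a\in D$. Let $v$ be a real measurable function with $|v|\leq1$
which is orthogonal, with respect to $\omega_a$, to the functions
$\operatorname{Re}(p\circ\rho)$, where $p$ runs over the polynomials.
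Then $\rho_*((1+v)\omega_a)$ represents $\rho(a)$, so $v=0$ almost
everywhere. Therefore these functions are dense in the real space
$L^1(\omega_a)$. Now let $u$ be real, continuous on $\overline D$, and
harmonic on $D$. Choose polynomials $p_k$ with
$\operatorname{Re}(p_k\circ\rho)\to u$ in $L^1(\omega_a)$ and
$p_k(\rho(a))$ real. By Harnack's inequality, the real parts converge
locally uniformly on $D$. Hence $p_k\circ\rho$ converges locally
uniformly to a holomorphic function on $D$ with real part $u$.

We apply this twice. By the Weierstrass theorem for open Riemann
surfaces, there is a holomorphic function $G$ on $\widetilde\Gamma$
whose only zero is a simple zero at $a$. Taking $u=\operatorname{Re}G$,
we get $d(p_k\circ\rho)(a)\to dG(a)\neq0$, so $d\rho(a)\neq0$. Taking
for $u$ the harmonic extension of $\log|G|$ from $\partial D$, we get a
holomorphic function $H$ on $D$ such that $|Ge^{-H}|$ tends to $1$ at
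$\partial D$. Then $Ge^{-H}$ is a proper map from $D$ to the unit disc
with exactly one zero, which is simple. So it is biholomorphic.

We have shown that $\rho:\Omega\to\Bn$ is a proper injective immersion,
hence an embedding, and that each component of $\Omega$ is a disc. The
points of $X\cap\Bn$ outside $\Gamma$ are isolated in $X$. This proves
(iii).

\smallskip
(iii)$\Rightarrow$(iv). Let $\nu$ be a real measure on $E$ which
annihilates the polynomials. We must show that $\nu=0$. Recall that
$\nu$ has no atoms.

Let $X_0$ be the union of the irreducible components of $X$ which do not
meet $\Bn$. The set $E_0:=X_0\cap\overline{\Bn}=X_0\cap\partial\Bn$ is
real-algebraic and polynomially convex, and $\chi_s$ peaks at each
$s\in E_0$. If a polynomial $q$ vanishes on $\Gamma$, then $q\nu$ is
carried by $E_0$ and annihilates the polynomials. By (A), $q\nu=0$.
Hence $\nu$ is carried by $\Gamma$, and we may assume that
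$\Gamma\neq\emptyset$. By (iii), $\Gamma$ is a curve,
$\Sigma\cap\Bn=\emptyset$, and each component of $\Omega$ is conformally
a disc. Write $\nu=\rho_*\widetilde\nu$, where $\widetilde\nu$ is a real
measure on $\partial L$ without atoms.

For a finite set $\Lambda\subset\CC^n\setminus\Bn$, put
$$
u_{\Lambda,k}:=\prod_{s\in\Lambda}\big(1-(\chi_s\circ\rho)^k\big).
$$
These holomorphic functions vanish on $\rho^{-1}(\Lambda)$ and are
uniformly bounded on $L$. As $k\to\infty$, they tend to $1$ on
$L\setminus\rho^{-1}(\Lambda)$.

By the existence of universal denominators and Cartan's Theorem B, there
is an integer $d$ with the following property: a holomorphic function on
$\widetilde\Gamma$ which vanishes to order at least $d$ on
$\rho^{-1}(\Sigma)$ is the composition of an entire function with
$\rho$. Thus $\int u_{\Sigma,k}^d\,G\,d\widetilde\nu=0$ for every
holomorphic $G$ on $\widetilde\Gamma$. Letting $k\to\infty$, we get
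$\int G\,d\widetilde\nu=0$. By (B), $\widetilde\nu$ annihilates the
algebra $A(L)$ of all continuous functions on $L$ which are holomorphic
on $\Omega$.

The set $\partial L=\{|\rho|^2=1\}$ is compact and real-analytic, of
dimension at most one. So it is a nonsingular real-analytic curve
outside a finite subset $Z$. Put $\Lambda:=\rho(Z)$. Near a point of
$\partial L\setminus Z$, each of the two sides of this curve lies either
in $\Omega$ or outside $L$. At most one side lies in $\Omega$, because
$|\rho|^2$ has no local maximum.

Let $D$ be a component of $\Omega$ and let $\phi$ be a conformal map of
$D$ onto the unit disc. By the preceding paragraph,
$\overline D\setminus Z$ is relatively open in $L$. By Schwarz
reflection, $\phi$ extends conformally across each point of
$\partial D\setminus Z$. The extension is injective on
$\partial D\setminus Z$. Indeed, near such a point $b$ it maps $D$ onto
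the part of the disc near $\phi(b)$, and $\phi$ is injective on $D$.

For $j\geq0$, the function which equals $u_{\Lambda,k}\phi^j$ on
$\overline D\setminus Z$ and $0$ on the rest of $L$ belongs to $A(L)$.
Integrating it and letting $k\to\infty$, we obtain
$$
\int_{\partial D\setminus Z}\phi^j\,d\widetilde\nu=0,\qquad j\geq0.
$$
A real measure on the unit circle with these moments is zero. Since
$\phi$ is injective, $\widetilde\nu$ vanishes on $\partial D$.

Finally, let $b\in\partial L\setminus Z$ lie on the boundary of no
component of $\Omega$. Near $b$, the set $L$ is an open arc. Every
continuous function with compact support in this arc belongs to $A(L)$,
so $\widetilde\nu$ vanishes near $b$. Since $\Omega$ has at most
countably many components and $\widetilde\nu$ has no atoms, we conclude
that $\widetilde\nu=0$.
\end{proof}

For example, when $n=2$, the property holds for the constraints
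$(z_2-z_1^2)^k=0$ with $k\geq1$, and for $z_2^2=1/4$. It fails for
$z_1^2=z_2^3$ and for $z_1z_2=0$, which are singular at the origin. It
also fails for $z_1z_2=1/4$, which meets the ball in an annulus. In the
positive examples, the variety contains reduced $n$-tuples that are not
c.n.c., by Proposition \ref{test}. So the characteristic function alone
classifies a strictly larger class than the one in \cite{Po-II}.

At the other extreme, let $n\geq2$ and $X=\CC^n$, and let $f$ be the
identity. The proof of (i)$\Rightarrow$(ii) attaches to each
representing measure for the origin a commuting row contraction with
defect of rank one and no coisometric direct summand. These row
contractions are pairwise unitarily inequivalent. Yet their
characteristic functions all coincide, and they coincide weakly with
$\frac1{\sqrt2}[1,z_1,\ldots,z_n]$.

\end{document}
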